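\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{The Asymptotic Form of Thomassen's\\ Connectivity Partition Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(s,t)$ be the least $k$ such that the vertices of every $k$-connected graph can be split into an $s$-connected part and a $t$-connected part. Thomassen conjectured in 1983 that $f(s,t)=s+t+1$. The analogue for minimum degree is a theorem of Stiebitz, but for connectivity the best general upper bound is about $3(s+t)$.

We show that the conjecture is false even asymptotically. We also prove its asymptotic form in two regimes. For $s\ge t$:
\begin{enumerate}
\item when $s=t$, the conjecture fails by a constant factor, as $f(s,s)\ge(2+\frac1{52})s-107$,
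\item when $t=o(s)$, it has the right leading term, as $f(s,t)\le s+O\bigl(\sqrt{st\log(2s/t)}\bigr)$, and
\item in graphs excluding a fixed complete bipartite subgraph, connectivity $s+t+o(s)$ suffices.
\end{enumerate}
One gadget in the counterexample resembles the set-intersection filter that Huang, Long, Saranurak and Wang introduced to prove running-time lower bounds for vertex connectivity.
\end{abstract}

\section{Introduction}

An \emph{$(s,t)$-partition} of a graph divides its vertices into two sets, one inducing an $s$-connected graph and the other a $t$-connected graph. Thomassen \cite{Tho83} proved that sufficiently high connectivity forces such a partition. Write $f(s,t)$ for the least connectivity that does. The complete graph $K_{s+t+1}$ shows that $f(s,t)\ge s+t+1$, and Thomassen conjectured that equality holds.

There is good evidence for this. The case $t=2$ follows from Thomassen's theorem on removable cycles \cite{Tho81}. Stiebitz \cite{Sti96} proved the statement with minimum degree in place of connectivity. Moreover, once a graph of connectivity $s+t-1$ has disjoint $s$-connected and $t$-connected subgraphs, they can be extended to a partition \cite{Tho83}.

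The difficulty is to find the two subgraphs. The known proofs first split the graph by degrees, and then lose a constant factor in passing from degree to connectivity. In this way Hajnal \cite{Haj83} obtained $f(s,t)\le4s+4t-13$ for $s,t\ge3$, and a result of Krone \cite{Kro25} gives $f(s,t)\le3(s+t)$. Kriesell \cite{Kri11} surveys the conjecture, and Zhou, Yan and Gao \cite{ZYG26} list it as open. These bounds leave even the leading term undetermined:
\begin{center}
\emph{Does connectivity $(1+o(1))(s+t)$ force an $(s,t)$-partition?}
\end{center}

\subsection{Our Results}

The answer is no in general, and yes when one parameter is much smaller than the other.

\paragraph{Balanced partitions (Section~\ref{sec:lower}).}
Our main result is a counterexample with a linear gap.

\begin{theorem}\label{thm:lower}
For all $s\ge t\ge1$, we have $f(s,t)\ge(2+\frac1{52})t-107$.
\end{theorem}

With Hajnal's bound, this determines the order of the error in the conjecture on the diagonal: $f(s,s)-(2s+1)=\Theta(s)$.

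\paragraph{Unbalanced partitions (Section~\ref{sec:upper}).}
For $t=o(s)$ we lower the coefficient of $s$ from $3$ to the optimal value $1$.

\begin{theorem}\label{thm:upper}
For all $s\ge t\ge1$, we have $f(s,t)\le s+O\bigl(\sqrt{st\log(2s/t)}\bigr)$.
\end{theorem}

\paragraph{Locally sparse graphs (Section~\ref{sec:upper}).}
Our counterexamples contain large complete bipartite graphs, and a linear gap is impossible without them.

\begin{theorem}\label{thm:sparse}
There is a constant $c$ such that the following holds for every fixed $r$, all sufficiently large $s$, and all $t\le s$. Every graph with no $K_{r,r}$ subgraph and connectivity at least $s+t+cs/\sqrt{\log s}$ has an $(s,t)$-partition.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{Connectivity that forces an $(s,t)$-partition, omitting lower-order terms}
\medskip
\begin{tabular}{|c|c|c|}
\hline
 & Earlier bounds & This paper\\ \hline
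$s=t$ & between $2s$ and $6s$ \cite{Kro25} & at least $(2+\frac1{52})s$\\ \hline
$t=o(s)$ & between $s$ and $3s$ \cite{Kro25} & $s$\\ \hline
girth at least five & at most $2(s+t)$ \cite{Kro25} & at most $s+t$\\ \hline
\end{tabular}
\end{table}

\paragraph{Discussions and Open Problems.}
We have not optimized the constant $1/52$, and we do not determine the leading coefficient of $f(s,s)$. Our counterexamples have $2^{\Theta(s)}$ vertices, and we do not know whether a linear gap needs that many. We also leave open whether $f(s,t)\le s+O(t)$.

\subsection{Technical Overview}

Huang, Long, Saranurak and Wang \cite{HLSW23} reduce 4-clique detection to all-pairs vertex connectivity. Their gadgets rest on one observation: a vertex adjacent to both sides of a cut must belong to it, and so contributes a predictable amount. Their \emph{set-intersection filter} uses neighborhoods and their complements to make a cut value record an intersection of sets. Further padding makes the unwanted contributions equal, so that they cancel.

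One of our gadgets uses the same observation and resembles their filter: it measures the intersection of a prescribed set with an unknown part $X$ of a partition. Our filter is a long chain with a fixed \emph{core} $\Omega$ attached along its whole length. The core therefore lies in all the separators that cut across the chain. These have just over $2s$ vertices. If both parts run through the chain, each takes about half of every separator and has almost nothing to spare. We pad the neighborhood of a chain vertex until it nearly equals one of the separators, but omit a set $S\subseteq\Omega$. Subtracting the separator from the neighborhood cancels the padding and leaves an inequality for $|X\cap S|$. The chain tests every half $S$ of the core. One such half lies wholly in one part, and that test fails. Attaching a test to every subset is a familiar pigeonhole device; see, for example, \cite{CGK14}.

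The main obstacle is to force both parts through the same filter, since a part could be a small subgraph somewhere else. We overcome it with a \emph{one-way wire}, an undirected graph in which an $s$-connected subgraph cannot begin. Its cells imitate Mader's graphs with many edges and no highly connected subgraph \cite{Mad79}. We arrange wires in a ring, so every $s$-connected subgraph must go all the way around. At three places the ring splits into 53 branches, each containing a filter and ending in a narrow outlet. Each part needs a majority of the branches at two of the three places. Hence the parts share a branch.

For Theorem~\ref{thm:upper}, a small $t$-connected subgraph can simply be taken as one part. If there is none, we show that minimum degree slightly above $s$ already forces an $s$-connected subgraph. The proof takes a smallest vertex set with small weighted boundary, an approach used by Penev, Thomass\'e and Trotignon \cite{PTT16}. We choose a strongly concave weight, which concentrates most boundary edges on few vertices.

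\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls the classical tools. Section~\ref{sec:lower} builds the counterexample and needs no outside results. Section~\ref{sec:upper} proves both upper bounds.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and logarithms have base 2. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$. To \emph{join} two disjoint sets is to add all edges between them.

\paragraph{Vertex connectivity.}
A graph is \emph{$s$-connected} if it has more than $s$ vertices and stays connected when fewer than $s$ vertices are deleted. Its minimum degree is then at least $s$. We call a vertex set $s$-connected if it induces an $s$-connected graph. The definition gives the following.

\begin{fact}\label{fact:sep}
Let $C,D$ be disjoint sets with $N(C)\subseteq D$. If an $s$-connected set $X$ meets $C$ and has a vertex outside $C\cup D$, then $|X\cap D|\ge s$.
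\end{fact}

\paragraph{Degrees and partitions.}
The upper bounds use three classical theorems.

\begin{theorem}[Mader \cite{Mad72}]\label{thm:mader}
A graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{theorem}

\begin{theorem}[Stiebitz \cite{Sti96}]\label{thm:stiebitz}
The vertices of a graph of minimum degree at least $a+b+1$ can be split into two nonempty sets that induce minimum degree at least $a$ and at least $b$, respectively.
\end{theorem}

\begin{theorem}[Thomassen \cite{Tho83}]\label{thm:extend}
An $(s+t-1)$-connected graph with an $s$-connected set and a disjoint $t$-connected set has an $(s,t)$-partition.
\end{theorem}

\begin{proof}
We recall the argument. Choose such sets $X,Y$ with maximal union, and suppose the set $R$ of remaining vertices is nonempty. Then $G[X\cup R]$ has a separator $S$ with $|S|<s$. Since $X\setminus S$ is connected, $S$ cuts off a component $C\subseteq R$. Likewise, $G[Y\cup C]$ has a separator $T$ with $|T|<t$ that cuts off a component $C'\subseteq C$. Now $S\cup T$ separates $C'$ from $X\setminus S$ in $G$ and has at most $s+t-2$ vertices, a contradiction.
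\end{proof}

\section{The Lower Bound for Balanced Partitions}\label{sec:lower}

Theorem~\ref{thm:lower} follows from an explicit family of graphs.

\begin{theorem}\label{thm:graph}
For every integer $x\ge1$, there is a $105x$-connected graph $G$ whose vertices cannot be split into two $(52x+2)$-connected sets.
\end{theorem}

Fix $x$, and put $k=105x$ and $s=52x+2$. We describe the two gadgets in Sections~\ref{sec:wire} and~\ref{sec:filter}, and assemble $G$ in Section~\ref{sec:final}.

\subsection{The One-Way Wire}\label{sec:wire}

A \emph{wire with $p$ ports} consists of disjoint independent sets $A_i,B_i$ of size $x$, for $0\le i\le54p+80$. Call $Y_i=A_i\cup B_i$ a \emph{cell}. Join $A_i$ to $B_i$, and join $Y_i$ to
\[
Y_i^+=Y_{i+1}\cup\dots\cup Y_{i+25}\cup A_{i+26}\cup B_{i+27},
\]
omitting sets whose index is out of range. When nothing is omitted, $|Y_i^+|=52x$. Define
\[
E_i=Y_i\cup\dots\cup Y_{i+25}\cup B_{i+26},\qquad\text{so that }|E_i|=53x.
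\]
The \emph{head} is $E_0$, the \emph{ports} are $E_{54},E_{108},\dots,E_{54p}$, and the \emph{tail} is the union of the last 27 cells. Between two consecutive ports lie 27 whole cells, which we call a \emph{gap}. There are also 27 whole cells between the last port and the tail. A vertex is \emph{before} $E_i$ if its cell has index less than $i$. The other vertices outside $E_i$ are \emph{after} $E_i$.

\begin{lemma}\label{lem:wire}
A wire has the following properties.
\begin{enumerate}
\item[(a)] No edge goes from a vertex before a port to a vertex after it.
\item[(b)] There are $53x$ disjoint paths from the head to any given port.
\item[(c)] Every nonempty set $C$ that avoids the head and the tail has $|N(C)|\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), if $j<i$ then $Y_j^+$ contains no vertex after $E_i$.

For (b), take $x$ disjoint paths through $A_i,A_{i+26},A_{i+52},\dots$ for each $0\le i\le25$, and $x$ through $B_i,B_{i+27},B_{i+54},\dots$ for each $0\le i\le26$. Each of these sequences meets every port.

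For (c), let $Y_i$ and $Y_j$ be the first and last cells meeting $C$. The set $Y_j^+$ supplies $52x$ neighbors. In earlier cells, the neighborhoods of a vertex of $A_i$ and of a vertex of $B_i$ are
\[
Y_{i-26}\cup(Y_{i-25}\cup\dots\cup Y_{i-1})\qquad\text{and}\qquad Y_{i-27}\cup(Y_{i-25}\cup\dots\cup Y_{i-1}),
\]
respectively. These cells exist when the vertex is outside the head. If $C$ meets both $A_i$ and $B_i$, they supply $54x$ more neighbors. Otherwise they supply $52x$, and the half of $Y_i$ missed by $C$ supplies another $x$. In both cases the total is at least $105x$.
\end{proof}

To \emph{attach} a vertex to a port is to join it to the whole port. In $G$, every additional edge at a wire comes from an attachment, subject to two rules:
\begin{itemize}
\item Exactly one vertex is attached to each port.
\item The only wire vertices that get attached are head vertices, to ports of another wire, and tail vertices, to ports of their own wire.
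\end{itemize}
Under these rules, an $s$-connected set can always be traced backwards through a wire.

\begin{lemma}\label{lem:oneway}
Let $X$ be an $s$-connected set in $G$.
\begin{enumerate}
\item[(a)] If $X$ meets a wire, then it meets a port to which a head vertex of that wire is attached.
\item[(b)] If $X$ meets a port, then it meets every earlier gap of the same wire.
\end{enumerate}
\end{lemma}

\begin{proof}
A cell $Y_i$ meets at most one port. Let $D_i$ consist of $Y_i^+$ and the vertex attached to that port, if there is one. Then $|D_i|\le52x+1<s$. We claim that if $X$ meets $Y_i$, then $X$ contains a vertex of $N(Y_i)\setminus D_i$.

Suppose not. Deleting $X\cap D_i$ does not disconnect $G[X]$, so $X\subseteq Y_i\cup D_i$. This set has at most $54x+1$ vertices. A vertex of $B_{i+27}$ has no neighbor in $B_{i+27}\cup Y_{i+1}$. (Attachments add no such edge, because the tail is too far from the ports.) It therefore has at most $51x+1$ neighbors in $X$, and so is not in $X$. What remains of $Y_i\cup D_i$ is at most 53 independent sets of size $x$ and one more vertex. A vertex of $X\cap Y_i$ thus has at most $52x+1<s$ neighbors in $X$. This contradiction proves the claim.

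Each vertex of $N(Y_i)\setminus D_i$ lies in an earlier cell of the wire, or in a port to which a head vertex in $Y_i$ is attached. Applying the claim to the first cell meeting $X$ gives (a).

For (b), suppose $X$ misses an earlier gap, and let $Y_i$ be the first cell after that gap to meet $X$. It avoids the head and the tail, so $N(Y_i)\setminus D_i$ lies in the preceding 27 cells. All of these miss $X$, contrary to the claim.
\end{proof}

We also use wires to hold other vertices together. A \emph{hub} for a set $T$ is a sequence of $k|T|$ consecutive ports, divided into $k$ consecutive groups of $|T|$ ports. Each vertex of $T$ is attached to one port in every group.

\begin{lemma}\label{lem:hub}
Given a hub for $T$ and a set $F$ of fewer than $k$ vertices, some component of $G-F$ contains $T\setminus F$ and an entire port of the hub.
\end{lemma}

\begin{proof}
The groups span $k$ disjoint intervals of cells, so $F$ misses one of these intervals. That interval is connected, and every vertex of $T$ has a neighbor in it.
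\end{proof}

\subsection{The Set-Intersection Filter}\label{sec:filter}

Let $n=35\binom{24x}{12x}$. The \emph{filter} consists of an independent set $\Omega$ of size $24x$, called the \emph{core}, and independent sets $Z_1,\dots,Z_n$ of size $4x$, all disjoint. It has two kinds of edges.
\begin{itemize}
\item Join $Z_i$ to $Z_j$ whenever $|i-j|\in\{1,2,3,6,7\}$.
\item Divide the indices into \emph{runs} of 35 consecutive numbers, one for each $S\subseteq\Omega$ of size $12x$. For each $i$ in the run of $S$, join $Z_i$ to $\Omega\setminus S$.
\end{itemize}
A \emph{window} is the union of seven consecutive sets $Z_i$.

A \emph{branch} consists of a filter, a wire, and a further independent set $O$ of size $x$, called the \emph{outlet}. We distinguish two sets of its vertices:
\begin{align*}
\text{the \emph{entry set}}&=\text{head}\cup Z_1\cup\dots\cup Z_7\cup\Omega,\\
\text{the \emph{exit set}}&=\text{tail}\cup Z_{n-6}\cup\dots\cup Z_n\cup\Omega\cup O.
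\end{align*}
Each vertex $v\in Z_1\cup\dots\cup Z_n$ is attached to its own port $P_v$. These are the first $4xn$ ports of the wire, with those of $Z_1$ first, then those of $Z_2$, and so on. The remaining ports form a hub for the exit set. In $G$, each branch is an induced subgraph, and only its entry set and outlet have neighbors outside it. A set \emph{reaches} the branch if it meets a port of this hub.

\begin{lemma}\label{lem:filter}
Suppose $V(G)$ is split into two $s$-connected parts, each with a vertex outside a given branch. Then at most one part reaches that branch.
\end{lemma}

\begin{proof}
Suppose both do. One part $X$ contains a set $S\subseteq\Omega$ of size $12x$. Write $X(U)=|X\cap U|$ and $y_i=X(Z_i)$.

\emph{Separators across the branch.}
Let $W$ be a window and let $v\in W$. Let $C$ consist of the wire vertices after $P_v$ and the sets $Z_j$ that come after $W$. We check that
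\[
N(C)\subseteq P_v\cup W\cup\Omega\cup O.
\]
The set $C$ avoids the entry set and the outlet, so it has no neighbor outside the branch. Wire edges leaving $C$ end in $P_v$, by Lemma~\ref{lem:wire}(a). Filter edges leaving $C$ end in $W\cup\Omega$. Vertices of $C$ are attached only to ports after $P_v$. Finally, every vertex attached to a port after $P_v$ lies in $C\cup W\cup\Omega\cup O$.

This separator has $53x+28x+24x+x=106x$ vertices. Both parts meet $C$, since it contains the ports of the hub. By Fact~\ref{fact:sep}, each part has more than $52x$ vertices in the separator. Therefore
\begin{equation}\label{eq:sep}
52x<X(P_v)+X(W)+X(\Omega)+X(O)<54x.
\end{equation}
Apply this to $Z_i\cup\dots\cup Z_{i+6}$ and to $Z_{i+1}\cup\dots\cup Z_{i+7}$, with the same $v\in Z_{i+1}$. Subtracting gives
\begin{equation}\label{eq:tie}
|y_{i+7}-y_i|<2x.
\end{equation}

\emph{The share of $X$ in a window.}
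Choose $v,v'\in W$ with consecutive ports. The set of wire vertices between these ports has all its neighbors in $P_v\cup P_{v'}$. It contains a gap, so both parts meet it by Lemma~\ref{lem:oneway}(b). Since $|P_v\cup P_{v'}|=106x$, Fact~\ref{fact:sep} gives
\[
26x<\tfrac12\bigl(X(P_v)+X(P_{v'})\bigr)<27x.
\]
Averaging \eqref{eq:sep} over $v$ and $v'$ now yields $25x<X(W)+X(\Omega)+X(O)<28x$. We also have $12x\le X(\Omega)+X(O)\le25x$. Hence every window satisfies
\begin{equation}\label{eq:window}
0<X(W)<16x.
\end{equation}

\emph{The test for $S$.}
Shift the indices so that the run of $S$ is $1,\dots,35$. Suppose that $8\le i\le28$ and $y_i>0$. Take $v\in X\cap Z_i$ and $W=Z_{i-3}\cup\dots\cup Z_{i+3}$. The vertex $v$ is in neither the entry set nor the exit set. Since $S\subseteq X$, its degree in $G[X]$ is exactly
\[
X(P_v)+\bigl(X(W)-y_i\bigr)+\bigl(X(\Omega)-12x\bigr)+y_{i-7}+y_{i-6}+y_{i+6}+y_{i+7}.
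\]
This degree exceeds $52x$. Comparing with the upper bound in \eqref{eq:sep}, we get
\begin{equation}\label{eq:test}
y_{i-7}+y_{i-6}+y_{i+6}+y_{i+7}>10x+y_i.
\end{equation}
By \eqref{eq:tie}, it follows that $y_{i-6}+y_{i+6}+y_{i+7}>8x$. Each term is at most $4x$, so all three are positive.

For $8\le i\le21$ we can apply this conclusion at $i$ and then at $i+7$. Thus $y_i>0$ implies $y_{i+7}>0$, which implies $y_{i+1}>0$. By \eqref{eq:window}, one of $y_8,\dots,y_{14}$ is positive. So $y_{14},\dots,y_{20}$ are all positive, and we may sum \eqref{eq:test} over $i=14,\dots,20$. The sum of the left sides exceeds $70x$. But it equals the sum of $X(W)$ over four windows, which is less than $64x$ by \eqref{eq:window}. This is a contradiction.
\end{proof}

\subsection{The Final Construction of the Counterexample}\label{sec:final}

Take three \emph{main wires} $M_0,M_1,M_2$, with indices modulo 3. Give each $M_q$ its own 53 branches, connected as follows.
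\begin{itemize}
\item The ports of $M_q$ form one hub, for the union of the tail of $M_q$ and the entry sets of its branches.
\item The outlets of these branches are the 53 sets $A_0,\dots,A_{25},B_0,\dots,B_{26}$ that make up the head of $M_{q+1}$.
\end{itemize}
All wires and filters are disjoint. The sizes of heads and tails do not depend on the number of ports, so this determines a finite graph $G$. It obeys the attachment rules of Section~\ref{sec:wire}.

\emph{Stage $q$} consists of $M_q$ and the wires and filters of its branches. Every edge between different stages goes from a hub port of a branch to the outlet of that branch.

\begin{lemma}\label{lem:connected}
The graph $G$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $|F|<k$. Let $K_q$ be the component of $G-F$ that Lemma~\ref{lem:hub} gives for the hub of $M_q$.

Consider a branch of $M_q$. Lemma~\ref{lem:hub} gives a component $K'$ containing its surviving exit vertices and an entire port $P$ of its hub. There are $k$ disjoint paths from the entry set to the union of $P$ and the exit set. Indeed, Lemma~\ref{lem:wire}(b) provides $53x$ paths, the sequences $Z_i,Z_{i+7},\dots$ with $1\le i\le7$ provide $28x$, and the core provides $24x$ one-vertex paths. One of them avoids $F$, so $K'=K_q$. In particular, $K_q$ contains the surviving head vertices of $M_{q+1}$.

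By Lemma~\ref{lem:wire}(b), we have $K_q=K_{q+1}$ unless $F$ has at least $53x$ vertices in $M_{q+1}$. As $|F|<106x$, this exception occurs for at most one $q$. Thus $K_0,K_1,K_2$ are a single component $K$. It contains every surviving vertex of every head, tail, entry set and exit set. By Lemma~\ref{lem:wire}(c), each surviving wire vertex is connected in $G-F$ to a head or a tail, so it too lies in $K$.

Any other component $C$ must lie in $Z_8\cup\dots\cup Z_{n-7}$ for one filter. The first set $Z_i$ meeting $C$ gives $20x$ neighbors of $C$ in earlier sets, and the last gives $20x$ in later sets. Any vertex of $C$ has another $12x$ neighbors in the core and $53x$ in its port. All these $105x$ vertices must lie in $F$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:majority}
Every $s$-connected set $X$ meets a port of each main wire. Moreover, in at least two of the three stages it reaches at least 27 branches.
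\end{lemma}

\begin{proof}
A vertex of a set $Z_i$ has at most $40x+12x<s$ neighbors outside the wires, and the cores are independent. So $X$ meets a wire. By Lemma~\ref{lem:oneway}(a), if $X$ meets the wire of a branch of $M_q$, then it meets a port of $M_q$. By the same lemma, if $X$ meets $M_q$, then it meets the wire of a branch of $M_{q-1}$. Going around the ring proves the first statement.

Suppose there are two stages in each of which $X$ reaches at most 26 branches. Delete the outlets of the branches that it reaches in these stages. This removes at most $52x<s$ vertices, none of them in a port. In what remains of $G[X]$, two of the three pairs of stages have no edge between them. One stage is therefore cut off from the other two. Each stage still contains a vertex of $X$, contradicting $s$-connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The graph $G$ is $k$-connected by Lemma~\ref{lem:connected}. Suppose it has an $(s,s)$-partition. By Lemma~\ref{lem:majority}, there is a stage in which each part reaches at least 27 of the 53 branches. Some branch is reached by both parts. Both also meet ports of main wires, which lie outside that branch. This contradicts Lemma~\ref{lem:filter}.
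\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Now let $s\ge t$ be arbitrary. The bound is trivial for $t\le53$. Otherwise put $x=\lfloor(t-2)/52\rfloor\ge(t-53)/52$. Both parts of an $(s,t)$-partition are $(52x+2)$-connected. Theorem~\ref{thm:graph} therefore gives $f(s,t)\ge105x+1\ge\frac{105}{52}t-107$.
\end{proof}

\subsection{Further Results}

Taking $x=5$ gives a concrete failure of the exact conjecture.

\begin{corollary}
There is a $525$-connected graph with no $(262,262)$-partition.
\end{corollary}

For $x\ge3$ we have $105x\ge2(52x+2)-1$. So Theorem~\ref{thm:extend} shows that the obstruction persists when the two sets need not cover the graph.

\begin{corollary}
For every $x\ge3$, there is a $105x$-connected graph in which any two $(52x+2)$-connected subgraphs share a vertex.
\end{corollary}

\section{The Upper Bounds}\label{sec:upper}

Both upper bounds come from one lemma, which we prove in Section~\ref{sec:dichotomy}.

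\begin{lemma}\label{lem:dichotomy}
Let $a,b,d,\ell$ be positive integers with $2^\ell\ge a/b$ and $d^2\ge40b\ell(a+d)$. Every graph $H$ of minimum degree at least $a+2d$ has an $a$-connected subgraph, or a $b$-connected subgraph with at most $2d$ vertices.
\end{lemma}

The second condition holds for $d=\lceil\sqrt{40ab\ell}\,\rceil+40b\ell$, because then $d(d-40b\ell)\ge40ab\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $a=s$, $b=t$, $\ell=\lceil\log(2s/t)\rceil$, and $d$ as above. Since $t\ell=O(s)$, we have $d=O(\sqrt{st\ell})$. It suffices to show that $f(s,t)\le s+2d+4t+1$.

Let $G$ have at least this connectivity. Theorem~\ref{thm:stiebitz} splits it into graphs $H$ and $H'$ of minimum degree at least $s+2d$ and $4t$, respectively. By Theorem~\ref{thm:mader}, $H'$ has a $t$-connected subgraph. If $H$ has an $s$-connected subgraph, Theorem~\ref{thm:extend} gives the partition. Otherwise Lemma~\ref{lem:dichotomy} gives a $t$-connected set $Y$ with $|Y|\le2d$, and $G-Y$ is $s$-connected.
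\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $a=s$, $b=\lceil s/\log^2s\rceil$, $\ell=\lceil\log s\rceil$, and $d$ as above. Then $d=O(s/\sqrt{\log s})$, so $2d\le s$ for large $s$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54}, a $K_{r,r}$-free graph on at most $s$ vertices has average degree $O_r(s^{1-1/r})$. For large $s$ this is less than $b$, which excludes the second outcome of Lemma~\ref{lem:dichotomy}.

Let $G$ be $K_{r,r}$-free and $(s+t+4d+1)$-connected. Theorem~\ref{thm:stiebitz} splits it into graphs of minimum degree at least $s+2d$ and $t+2d$. The conditions of Lemma~\ref{lem:dichotomy} also hold with $a=t$ and the same $b,d,\ell$. So the first graph has an $s$-connected subgraph and the second has a $t$-connected subgraph. Theorem~\ref{thm:extend} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dichotomy}}\label{sec:dichotomy}

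For $A\subseteq V(H)$, let $\deg_A(u)$ be the number of neighbors of $u$ in $A$. Define
\[
\phi(j)=\min\{j/a,1\}^{1/\ell},\qquad
\Phi(A)=\sum_{u\notin A}\phi(\deg_A(u)),\qquad
\Lambda=2\ell(a+d).
\]
Choose a smallest set $A$ with $|A|\ge d$ and $\Phi(A)\le\Lambda$. One exists, because $V(H)$ qualifies.

Starting from $A$, repeatedly remove a vertex that has at least $d$ neighbors outside the current set. At each removal, mark $d$ edges to such neighbors and direct them away from the removed vertex. No edge is marked twice. Stop after $d$ removals, or earlier if no vertex can be removed.

\paragraph{Case 1: there are $d$ removals.}
Call $u\notin A$ \emph{light} if $j=\deg_A(u)$ satisfies $\phi(j)\le1/2$. For such a vertex,
\[
j=a\,\phi(j)^\ell\le a\,2^{1-\ell}\phi(j)\le2b\,\phi(j).
\]
So at most $2b\Lambda\le d^2/2$ of the $d^2$ marked edges end at light vertices. The others end in the set $S$ consisting of the removed vertices and the vertices outside $A$ that are not light. We have
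\[
d\le|S|\le d+2\Lambda\le5\ell(a+d).
\]
The $d$ vertices of $S$ that receive the most marked edges therefore receive at least
\[
\frac{d\cdot d^2/2}{5\ell(a+d)}\ge4bd
\]
of them. Together with the removed vertices, they induce a graph with at most $2d$ vertices and at least $4bd$ edges. By Theorem~\ref{thm:mader}, it has a $b$-connected subgraph.

\paragraph{Case 2: there are fewer than $d$ removals.}
The remaining set $A'$ is nonempty, and each of its vertices has more than $a+d$ neighbors in $A'$. Each removal raises $\Phi$ by at most 1, so $\Phi(A')\le\Lambda+d$. Let $U$ be the set of vertices outside $A'$ with at least $a$ neighbors in $A'$. We claim that $A'\cup U$ is $a$-connected.

Suppose not. It has more than $a$ vertices, so it splits into sets $V_1,T,V_2$, where $|T|<a$ and $V_1,V_2$ are nonempty with no edge between them. Put $A_i=A'\cap V_i$. Every vertex of $V_i$ has at least $a$ neighbors in $A'$, so $A_i$ is nonempty. A vertex of $A_i$ has more than $a+d$ neighbors in $A_i\cup T$. Hence $d<|A_i|<|A|$ for $i=1,2$.

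Consider the contribution of a vertex $u$ to $\Phi(A_1)+\Phi(A_2)$.
\begin{itemize}
\item If $u\in T$, it contributes at most 2. If $u\in A_1\cup A_2$, it contributes 0.
\item If $u\in U\setminus T$, it has neighbors in only one of $A_1,A_2$. It contributes at most 1, which is its contribution to $\Phi(A')$.
\item Otherwise $u\notin A'$ and $j=\deg_{A'}(u)<a$. By concavity, $u$ contributes at most $2\phi(j/2)=2^{1-1/\ell}\phi(j)$.
\end{itemize}
Thus $\Phi(A_1)+\Phi(A_2)\le2a+2^{1-1/\ell}\Phi(A')$. Using $2^{-1/\ell}\le1-\frac1{2\ell}$, we find that some $i$ satisfies
\[
\Phi(A_i)\le a+2^{-1/\ell}(\Lambda+d)\le a+d+\Bigl(1-\frac1{2\ell}\Bigr)\Lambda=\Lambda.
\]
This contradicts the choice of $A$ and proves the lemma.\qed

\end{document}
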